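\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{centerpiece}{(Centerpiece Result)}

\title{Price Averaging:\\ A Short Proof of Revenue Guarantees for Item Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit revenue maximization by static \emph{item pricing} for XoS buyers who arrive one at a time. Anshelevich and Sekar showed that item prices can earn revenue within a factor $O((\log m+\log k)^2)$ of the optimum welfare, in a market with $m$ goods and average supply $k$. We give a one-page proof of their theorem. We solve the configuration LP with scaled-down supply and price each good at the average of its dual price and its welfare contribution per copy. The analysis bounds the buyers' surplus once from above and once from below, and ends with a telescoping sum.

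The shorter proof also gives more. Its factor is $O(\log m+\log k)$, which is optimal against the welfare benchmark, and its prices are computed in deterministic polynomial time and work for all arrival orders at once.
\end{abstract}

\section{Introduction}
\emph{Item pricing} asks very little of a seller. She attaches one price to each good and never changes it; buyers then walk in one after another and take their favorite bundle from what is left. The basic question is how much of the value in the market such a seller can collect. With limited supply the answer is not obvious, since an early buyer may pay very little while removing the goods on which later sales depend.

\medskip\noindent\textbf{Landscape of Item Pricing Results.}
For subadditive buyers and $m$ goods in unit supply, Balcan, Blum and Mansour~\cite{BBM} showed that a random uniform price earns the optimum welfare up to a factor $2^{O(\sqrt{\log m\log\log m})}$. Chakraborty, Huang and Khanna~\cite{CHK} proved that static uniform prices must lose $2^{\Omega(\sqrt{\log m})}$, and obtained polylogarithmic factors by letting prices change over time. Anshelevich and Sekar~\cite{AS} gave the first polylogarithmic guarantee for static prices and general XoS buyers, assuming that the seller knows the valuations. Their theorem is the subject of this paper.

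Their \emph{item halving} proof simulates the market repeatedly. Depending on how much is sold in a round, the next round starts either from the simulated outcome or from a reallocation of the unsold copies. Each case needs its own inequality, and the two are combined by a general charging framework. Since the simulation depends on the arrival order, the algorithm must also enumerate or sample orders. For fully adversarial arrivals it takes exponential time.

\subsection{Summary of Contributions}
Let $k$ be the average supply of the $m$ goods. We prove the following form of the theorem of~\cite{AS}.

\begin{centerpiece}
For XoS buyers, one can compute in polynomial time static item prices whose revenue, in every arrival order, is within a factor $2e\lceil\log m+\log k\rceil$ of the optimum welfare.
\end{centerpiece}

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
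\hline
\textbf{Arrival Model} & \textbf{Anshelevich and Sekar~\cite{AS}} & \textbf{This Paper}\\
\hline
Polynomially many orders & $\frac{4e}{e-1}L^2$, poly-time & $2e\lceil L\rceil$, poly-time\\
\hline
Distribution over orders & $\frac{8e}{e-1}L^2$, poly-time, with high probability & the same prices\\
\hline
All orders & $\frac{4e}{e-1}L^2$, exponential time & the same prices\\
\hline
\end{tabular}
\caption{Ratio of optimum welfare to revenue, where $L=\log m+\log k$.}
\label{tab:results}
\end{table}

\noindent\emph{Key Features of the Proof:}
The algorithm never simulates the market. As a result there are no intermediate allocations, no case distinction and no sampling, and one argument covers all three rows of Table~\ref{tab:results}. We use two outside tools: LP duality, and the fact that the configuration LP can be solved with demand queries. The original proof relies on these too, because it starts from the welfare algorithm of~\cite{DNS}, which solves this LP and then rounds it. We do not need the rounding.

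\subsection{Related Work}
The closest work is~\cite{AS}, which to our knowledge contains the only previous proof of the theorem. We keep two of its ideas. One is that high surplus together with low sales exhibits a small allocation of high welfare, which cannot happen at every scale. The other is to handle the smallest scale by selling a single item.

Both halves of our prices have been used before. Charging half of a good's contribution to welfare, and bounding surplus from below through the goods that remain unsold, is the method of Feldman, Gravin and Lucier~\cite{FGL}. A variant of it appears in~\cite{AS}, and Ehsani et al.~\cite{EHKS} read such contributions off the configuration LP. Using dual prices at geometrically spaced capacities is due to Cheung and Swamy~\cite{CS} for single-minded buyers. Elbassioni, Fouz and Swamy~\cite{EFS} extended this to richer valuations, in a model where the seller chooses the bundles. D\"utting, Kesselheim and Lucier~\cite{DKL} use dual prices at capacities below one, together with a telescoping sum, to obtain welfare guarantees for subadditive buyers. Our contribution is the observation that the average of the two kinds of prices forces utility-maximizing buyers to generate revenue (Claim~\ref{clm:key}).

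More recently, Chawla et al.~\cite{CCDHKR} obtained logarithmic revenue guarantees for subadditive buyers in a Bayesian model. Their prices vary from buyer to buyer, and their benchmark is an ex ante revenue rather than welfare.

\section{Model and Preliminaries}
There are $N$ buyers, indexed by $j$, and $m$ goods, indexed by $i$. Good $i$ has $k_i\ge1$ copies, so there are $mk=\sum_i k_i$ copies in total. Logarithms are to base two. We assume $mk\ge2$, as the bounds in Table~\ref{tab:results} require. For a vector $\vec p$ and a set $T$ of goods, we write $p(T)=\sum_{i\in T}p_i$.

Each buyer's valuation $v_j$ is \emph{XoS}, that is, a maximum of nonnegative additive functions called clauses. Let $a_{j,T}$ be a clause attaining the maximum at $T$. Then
\[
a_{j,T}(T)=v_j(T)\qquad\text{and}\qquad a_{j,T}(T')\le v_j(T')\quad\text{for all }T'.
\]
As in~\cite{AS}, we have a \emph{demand oracle}, which maximizes $v_j(T)-p(T)$ for given $\vec p$, and an \emph{XoS oracle}, which returns $a_{j,T}$ and hence $v_j(T)$. The welfare of an allocation $\vec S=(S_1,\dots,S_N)$ is $SW(\vec S)=\sum_jv_j(S_j)$. Its maximum subject to the supplies is $SW(OPT)$.

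\subsection{Pricing Mechanism}
In the \emph{sequential mechanism}, the seller posts prices $\vec p\ge0$ and the buyers arrive in some order. Buyer $j$ takes a set $S_j$ that maximizes her utility $v_j(S_j)-p(S_j)$ among the goods not yet sold out. (The model of~\cite{AS} also lets the seller withhold copies; we offer them all.) An \emph{outcome} is any allocation that can arise in this way, under any order and any tie-breaking. Its revenue is $Rev=\sum_jp(S_j)$, and its surplus is $Surp=SW(\vec S)-Rev$. Utilities are nonnegative, so $SW(OPT)$ is an upper bound on the optimum revenue.

\subsection{The Configuration LP}
For $\delta>0$, let $F(\delta)$ be the common optimal value of the following dual pair of linear programs, in which the supply is scaled by $\delta$.
\[
\begin{aligned}
(P_\delta)\quad\max_{x\ge0}\ &\sum_{j,T}x_{j,T}\,v_j(T)\\
\text{s.t. }&\sum_Tx_{j,T}\le1\quad\forall j\\
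&\sum_j\sum_{T\ni i}x_{j,T}\le\delta k_i\quad\forall i
\end{aligned}
\qquad\qquad
\begin{aligned}
(D_\delta)\quad\min_{u,r\ge0}\ &\sum_ju_j+\delta\sum_ik_ir_i\\
\text{s.t. }&\ u_j+r(T)\ge v_j(T)\quad\forall j,T
\end{aligned}
\]
Every feasible allocation is a solution of $(P_1)$, so $F(1)\ge SW(OPT)$. A demand query at prices $\vec r$ is a separation oracle for $(D_\delta)$, and the ellipsoid method gives the following standard fact. It is used only for the running time.

\begin{fact}[{\cite{BN}; see \cite[Section 2]{EFS} for general capacities}]\label{fact:lp}
Given demand and value oracles, optimal solutions of $(P_\delta)$ and $(D_\delta)$, the former with polynomial support, can be computed deterministically in time polynomial in $N$, $m$ and the bit lengths of the values and capacities.
\end{fact}

\section{Revenue Maximization via Price Averaging for XoS Buyers}

\subsubsection*{Challenges and Techniques}
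Revenue can be lost in two ways. A buyer may be satisfied by a few cheap goods, or she may take a cheap good that matters greatly to others. The dual prices $\vec r$ guard against the first danger, since buyer $j$ can get value much above $u_j$ only from a set that is expensive under $\vec r$. Prices based on each good's contribution to welfare guard against the second. We post the average of the two. At supply level $\delta$, the second component costs only $\delta F(\delta)/2$ in our revenue bound, and these losses decay geometrically over $\delta=\frac12,\frac14,\dots$. This is why we can do without the logarithmic discount on prices that accounts for the second logarithm in~\cite{AS}.

\subsection{Price Averaging Framework}
\textbf{Notation.} Given $\delta$, take optimal solutions $x$ of $(P_\delta)$ and $(u,r)$ of $(D_\delta)$. Define $Prices(\delta)$ to be the vector $\vec p$ with
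\[
p_i=\frac{r_i+w_i}{2},\qquad\text{where}\qquad w_i=\frac1{k_i}\sum_j\sum_{T\ni i}x_{j,T}\,a_{j,T}(i).
\]
Let $\gamma=\lceil\log m+\log k\rceil$, $F_t=F(2^{-t})$ and $v^*=\max_{i,j}v_j(\{i\})$. The algorithm in Figure~\ref{fig:core} lists $\gamma+1$ price vectors and gives each a score, which will be a lower bound on its revenue.

\begin{figure}[ht]
\begin{framed}
\begin{enumerate}
\item For $t=1,\dots,\gamma$, let $\vec p^{\,(t)}=Prices(2^{-t})$ and $R_t=\frac12\big(F_{t-1}-(1+2^{-t})F_t\big)$.
\item Let $\vec p^{\,(\gamma+1)}$ price every good at $v^*/2$, and let $R_{\gamma+1}=v^*/2$.
\item Post the vector $\vec p^{\,(t)}$ with the largest score $R_t$.
\end{enumerate}
\end{framed}
\caption{Core Algorithm}
\label{fig:core}
\end{figure}

\begin{theorem}\label{thm:main}
For XoS buyers, the core algorithm runs in deterministic polynomial time, and every outcome of the sequential mechanism at its prices satisfies
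\[
SW(OPT)\le 2e\,\lceil\log m+\log k\rceil\cdot Rev.
\]
\end{theorem}

\subsubsection*{Proof of Theorem~\ref{thm:main}}
We first show that each price vector earns its score, and then that some score is large.

\begin{claim}\label{clm:key}
Every outcome at $\vec p=Prices(\delta)$ satisfies $\;2Rev\ge F(2\delta)-(1+\delta)F(\delta)$.
\end{claim}

\begin{proof}
Put $U=\sum_ju_j$ and $\rho=\sum_ik_ir_i$. Since $x$ and $(u,r)$ are optimal,
\begin{equation}\label{eq:value}
\sum_ik_iw_i=F(\delta)=U+\delta\rho.
\end{equation}
Fix an outcome $\vec S$. Let $n_i$ be the number of copies of good $i$ that are sold, and let $Z=\{i:n_i=k_i\}$ be the set of goods that sell out.

Summing the dual constraints $v_j(S_j)\le u_j+r(S_j)$ over all buyers bounds the surplus from above:
\begin{equation}\label{eq:upper}
Surp\le U+\sum_in_ir_i-Rev.
\end{equation}
On the other hand, buyer $j$ could have bought $T\setminus Z$ for any set $T$. Her utility is therefore at least $a_{j,T}(T\setminus Z)-p(T)$. Multiply this by $x_{j,T}$ and sum over $j$ and $T$. Since utilities are nonnegative and $x$ is feasible for $(P_\delta)$, we get
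\begin{equation}\label{eq:lower}
Surp\;\ge\;\sum_{i\notin Z}k_iw_i-\delta\sum_ik_ip_i\;\ge\;F(\delta)-\sum_in_iw_i-\frac\delta2\big(\rho+F(\delta)\big).
\end{equation}
The second step uses~\eqref{eq:value} and the fact that $n_i=k_i$ on $Z$.

Now compare~\eqref{eq:upper} with~\eqref{eq:lower}. Our choice of prices gives $\sum_in_i(r_i+w_i)=2Rev$, so
\[
Rev\;\ge\;F(\delta)-U-\frac\delta2\big(\rho+F(\delta)\big)\;=\;\frac{\delta\rho-\delta F(\delta)}{2}.
\]
Finally, $(u,r)$ is also feasible for $(D_{2\delta})$, where its value is $F(\delta)+\delta\rho$. Hence $\delta\rho\ge F(2\delta)-F(\delta)$, and the claim follows.
\end{proof}

\subsubsection*{Wrapping up the Proof}
By Claim~\ref{clm:key}, every outcome at $\vec p^{\,(t)}$ has revenue at least $R_t$ for $t\le\gamma$. The same holds for $t=\gamma+1$: if $v^*>0$, the buyer attaining $v^*$ strictly prefers her best good to nothing, so at least one item is sold.

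The solution $u_j=0$, $r_i=v^*$ is dual feasible, because $v_j(T)=\sum_{i\in T}a_{j,T}(i)\le|T|v^*$. Therefore $F_\gamma\le2^{-\gamma}mk\,v^*\le2R_{\gamma+1}$.

Let $c_t=\prod_{s=1}^t(1+2^{-s})$, with $c_0=1$. Note that $c_t\le\exp(\sum_{s=1}^t2^{-s})<e$. By the definition of the scores,
\begin{equation}\label{eq:telescope}
c_{t-1}F_{t-1}-c_tF_t=2c_{t-1}R_t\qquad(1\le t\le\gamma).
\end{equation}
Summing over $t$, and writing $R=\max_tR_t\ge0$, we obtain
\[
SW(OPT)\;\le\;F_0\;=\;c_\gamma F_\gamma+2\sum_{t=1}^\gamma c_{t-1}R_t\;\le\;2R\,(c_0+c_1+\dots+c_\gamma)\;\le\;2e\gamma R,
\]
where the last step uses $c_0+c_1=\frac52<e$. The posted prices earn at least $R$, which proves the bound. The algorithm invokes Fact~\ref{fact:lp} $\gamma+1$ times and queries the XoS oracle only on singletons and on the supports of the primal solutions, so it runs in polynomial time.\hfill$\qed$

\subsection{Applying the Framework}

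\subsubsection{Adversarial and Random Buyer Arrival}
We now recover the statements of~\cite{AS}, including their constants.

\begin{corollary}[{contains \cite[Theorems 4.9 and 4.10]{AS}}]
One can compute in polynomial time prices whose revenue is within a factor $\frac{4e}{e-1}(\log m+\log k)^2$ of $SW(OPT)$, and hence of the optimum revenue, for every order in any given set of arrival orders. The same bound holds in expectation under any distribution over orders.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} applies to every order. Its factor is at most the stated one, since $2e\le\frac{4e}{e-1}$ and $\lceil\log M\rceil\le(\log M)^2$ for every integer $M\ge2$.
\end{proof}

Two well-known examples (see~\cite{BBM,GHKKKM}) show that Theorem~\ref{thm:main} is tight up to a constant. Write $H_n=1+\frac12+\dots+\frac1n$, and give each good $k$ copies. If $k$ buyers want only the first good, with values $1,\frac12,\dots,\frac1k$, then the optimum welfare is $H_k$ and no price earns more than $1$. If a single buyer has $v(T)=H_{|T|}$, then the optimum welfare is $H_m$. She buys $T$ only when each of its goods costs at most $1/|T|$, so the revenue is again at most $1$.

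\subsubsection{Bicriteria Approximations}
Theorem~4.12 of~\cite{AS} gives either a constant factor for welfare with a squared logarithm for revenue, or a logarithmic factor for both, depending on the instance. Changing the last step of our algorithm gives the better guarantee for each objective. The proof is in Appendix~\ref{app:bicriteria}.

\begin{corollary}\label{cor:bicriteria}
Let $\ell$ be the smallest index with $R_\ell\ge F_0/(4e\gamma)$. Every outcome at $\vec p^{\,(\ell)}$ has revenue at least $SW(OPT)/(4e\gamma)$ and welfare at least $SW(OPT)/(32e)$.
\end{corollary}

\section{Conclusion and Open Questions}
The revenue guarantee for XoS buyers comes down to two bounds on the buyers' surplus, one from each side of the configuration LP. Neither bound mentions the arrival order, and together they show that the worst-case gap between welfare and item pricing revenue is $\Theta(\log m+\log k)$. The upper bound~\eqref{eq:upper} holds for arbitrary valuations, while the lower bound~\eqref{eq:lower} needs XoS clauses. Is there a substitute for~\eqref{eq:lower} that gives the same gap for subadditive buyers? It would also be useful to obtain such prices without solving a linear program.

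\appendix
\section{Proof of Corollary~\ref{cor:bicriteria}}\label{app:bicriteria}
The index $\ell$ exists because $\max_tR_t\ge F_0/(2e\gamma)$, and the revenue bound holds because $\vec p^{\,(\ell)}$ earns its score. Summing~\eqref{eq:telescope} over the at most $\gamma$ indices $t<\ell$ gives $F_0\le eF_{\ell-1}+F_0/2$, so $F_{\ell-1}\ge F_0/(2e)$.

If $\ell=\gamma+1$, then every outcome has $SW(\vec S)\ge Rev\ge R_{\gamma+1}\ge F_\gamma/2\ge F_0/(4e)$.

Otherwise let $\delta=2^{-\ell}\le\frac12$. Halving an optimal solution of $(P_{2\delta})$ shows that $F(\delta)\ge F_{\ell-1}/2\ge F_0/(4e)$. In~\eqref{eq:lower} we have $\sum_in_iw_i\le2Rev$, and $\delta\rho\le F(\delta)$ by~\eqref{eq:value}. Hence
\[
2SW(\vec S)\;\ge\;Surp+2Rev\;\ge\;\frac{1-\delta}{2}F(\delta)\;\ge\;\frac{F_0}{16e}.
\]
Since $F_0\ge SW(OPT)$, the welfare bound follows in both cases.\hfill$\qed$

\end{document}
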